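\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\sF}{{\mathscr F}}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sprod}[1]{\langle#1\rangle}
\newcommand{\iprod}[1]{\langle\!\langle#1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Local stability implies global stability in Ricker and logistic
integrodifference equations with Laplace kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
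\maketitle

\section{Introduction}
Integrodifference equations (IDEs for short) model populations that reproduce
once per season and disperse afterwards \cite{KS,Lu}. The density $u_t$ of the
$t$-th generation on a habitat $\Omega$ obeys
\begin{equation}
  u_{t+1}(x)=\int_\Omega k(x,y)g(y,u_t(y))\d\mu(y)\quad\text{for all }x\in\Omega,
  \label{ide}
\end{equation}
with a dispersal kernel $k$ and a growth function $g$. If $g$ is increasing and
concave in $u$, then a positive fixed point attracts all positive solutions
\cite{HTW}. The standard models of \emph{overcompensation}, however, use the
non-monotone Ricker and logistic functions
\begin{equation}
  g(x,u)=\alpha(x)ue^{-\kappa(x)u}
  \qquad\text{resp.}\qquad
  g(x,u)=\alpha(x)u\bigl(1-\kappa(x)u\bigr),
  \label{growth}
\end{equation}
often combined with the \emph{Laplace kernel}
\begin{equation}
  k(x,y)=\tfrac a2e^{-a\abs{x-y}},\qquad a>0.
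  \label{laplace}
\end{equation}
Here the positive fixed point can lose its stability in a period doubling
\cite{KS,VKL}. This paper asks whether it attracts every nonzero solution up to
that moment.

Without dispersal the answer is affirmative and classical \cite{Al,FGV,Si}.
Whether the principle ``local stability implies global stability'' survives
additional structure is an old question. For time delays it was conjectured by
Levin and May \cite{LM}; the Ricker equation with delay $1$ was treated in
\cite{BGK}, while the principle fails for Clark's equation \cite{JP}. For
spatial structure, the work closest to ours is the following. Aarset and
P\"otzsche \cite{AP} give local bifurcation criteria for IDEs and evaluate them
numerically for a Ricker equation. H\'enot and Lessard \cite{HL} verify, with
computer assistance, that a Galerkin projection of one logistic IDE has a
supercritical period doubling. A logistic IDE with separable kernel is reduced
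to a planar map in \cite{BL}. Finally, \cite{SY} proves global attractivity for
a delayed Ricker-type reaction-diffusion equation below the nonspatial bound
$e^2$ on the growth rate. The analogous pointwise argument for \eqref{ide} stops
short of the period doubling unless $\kappa$ times the fixed point is constant
(see Rem.~\ref{remgap}). To our knowledge, the question has thus remained open
even for the Laplace kernel on an interval. We answer it as follows:
\begin{itemize}
\item For the Ricker IDE with Laplace kernel and constant $\kappa$, the positive
  fixed point is globally asymptotically stable if and only if its linearization
  has no eigenvalue below $-1$. This holds on every compact habitat
  $\Omega\subset\R$, however fragmented, for every growth rate $\alpha(\cdot)$,
  and at the bifurcation point itself (Thm.~\ref{thmricker}).
\item The same is true for logistic growth in the usual range $\alpha(\cdot)<4$
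  on finite unions of intervals (Thm.~\ref{thmlog}).
\item For arbitrary positive and positive semidefinite kernels, in any
  dimension, the principle holds under an explicit upper bound on the fixed
  point (Thm.~\ref{thmmain}). Without such a bound it is false
  (Ex.~\ref{excounter}).
\end{itemize}

\subsection{The cyclic operator as a global tool}
We state our estimates in the notation of \cite{AP}, whose measure-theoretical
setting we adopt as well. There, $\theta$-periodic solutions are the zeros of a
cyclic operator $G$ acting on $\theta$-tuples, and bifurcations are classified
by means of a duality pairing summed over one period. We use similar pairings far
away from the bifurcation point, and obtain a lower bound for $G$ whose constant
\emph{does not depend on} $\theta$. Since a long piece of an arbitrary orbit is
a zero of $G$ in all components but one, convergence follows.

Combining inequalities for the linear part with pointwise inequalities for the
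nonlinearity is the multiplier method of control theory \cite{MR,ZF}, and
symmetry of the coupling has long been used to build Lyapunov functions for
iterated networks \cite{MW}. What we add is a multiplier that loses nothing at
the eigenvalue $-1$, together with a bound on stable fixed points that is
independent of the habitat.

\subsection{Contents}
Sect.~\ref{sec2} introduces relative densities and the cyclic operator, and
translates linear stability into an inequality. Sect.~\ref{sec3} contains the
lower bound for $G$ and the general stability criterion. Its hypothesis is
verified for the Laplace kernel in Sect.~\ref{sec4}, where we also give the
counterexample. Two inequalities for cyclic sums of real numbers are proved in
App.~\ref{appA}. No step requires a computer.

\subsection{Notation}
We equip $C(\Omega)$ with the maximum norm $\norm{\cdot}$ and write
$s_+:=\max\set{s,0}$. Tuples $\hat z=(z_0,\ldots,z_{\theta-1})$, $\theta\in\N$,
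are indexed modulo $\theta$, the symbol $\sum$ means $\sum_{t=0}^{\theta-1}$, and
\begin{align*}
  \sigma_tz&:=z_t+z_{t+1},& \nabla_tz&:=z_{t+1}-z_t,\\
  \delta_tz&:=z_{t+1}-z_{t-1},& \Delta_tz&:=z_{t+1}-2z_t+z_{t-1}.
\end{align*}

\section{Integrodifference equations with symmetric kernel}
\label{sec2}
Let $\Omega$ be a compact metric space and $\mu$ a finite Borel measure which is
positive on nonempty open sets. This includes finite sets of patches. We denote
the right-hand side of \eqref{ide} by $\sF(u_t)$ and impose the
\textbf{standing assumptions}:
\begin{itemize}
\item[$(H_1)$] $k:\Omega\times\Omega\to(0,\infty)$ is continuous, symmetric and
  positive semidefinite, i.e.\
  $\int_\Omega\int_\Omega k(x,y)f(x)f(y)\d\mu(y)\d\mu(x)\geq0$ for all
  $f\in C(\Omega)$.
\item[$(H_2)$] $g$ is given by \eqref{growth} with continuous
  $\alpha,\kappa:\Omega\to(0,\infty)$. In the Ricker case we set
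  $U:=\set{u\in C(\Omega):u\geq0}$. In the logistic case we set
  $U:=\set{u\in C(\Omega):0\leq\kappa u<1}$ and require $\sF(U)\subseteq U$.
\item[$(H_3)$] $\phi\in U\setminus\set0$ is a fixed point of $\sF$.
\end{itemize}
The Laplace and Gau\ss\ kernels fulfill $(H_1)$. Solutions starting in
$U\setminus\set0$ are strictly positive after one step; in particular $\phi>0$.
We call $\phi$ \emph{globally asymptotically stable} if it is Lyapunov stable in
$C(\Omega)$ and every solution starting in $U\setminus\set0$ converges uniformly
to it. The \textbf{stability condition} in question reads as
\begin{itemize}
\item[$(S)$] $D\sF(\phi)$ has no eigenvalue in $(-\infty,-1)$.
\end{itemize}

\subsection{Relative densities}
Abbreviate $g^\ast:=g(\cdot,\phi(\cdot))$. Let $\pi$ be the probability measure
proportional to $\phi g^\ast\mu$, write $\sprod{\cdot,\cdot}$ and
$\norm{\cdot}_2$ for the inner product and norm of $L^2(\pi)$, and define
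\[
  Pf:=\frac1\phi\int_\Omega k(\cdot,y)g^\ast(y)f(y)\d\mu(y).
\]
This operator has a positive continuous kernel and satisfies $P1=1$. By $(H_1)$
it is self-adjoint and positive semidefinite on $L^2(\pi)$. In particular,
$\int Pf\d\pi=\int f\d\pi$. The \emph{relative deviation} $v_t:=u_t/\phi-1$ of a
solution to \eqref{ide} satisfies
\begin{equation}
  v_{t+1}=PH(v_t),\qquad H(v)(x):=h_{b(x)}(v(x)),
  \label{rel}
\end{equation}
where
\begin{align*}
  b&:=\kappa\phi,& h_b(v)&:=(1+v)e^{-bv}-1&&\text{(Ricker)},\\
  b&:=\tfrac{\kappa\phi}{1-\kappa\phi},& h_b(v)&:=(1-b)v-bv^2&&\text{(logistic)}.
\end{align*}
We put $b_0:=\min b>0$. The derivative $D\sF(\phi)$ is similar to
$\xi\mapsto P((1-b)\xi)$.

\begin{lemma}\label{lemP}
The nonzero eigenvalues of $D\sF(\phi)$ are real and smaller than $1$. For all
$f\in C(\Omega)$ one has
\begin{equation}
  \sprod{Pf,f}\geq\sprod{Pf,Pf},\qquad
  \int f^4\d\pi\geq\int(Pf)^4\d\pi,
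  \label{P1}
\end{equation}
and under $(S)$ also
\begin{equation}
  \sprod{Pf,f}\geq\sprod{(b-1)Pf,Pf}.
  \label{P2}
\end{equation}
\end{lemma}
\begin{proof}
Jensen's inequality yields $\int\abs{Pf}^n\d\pi\leq\int\abs f^n\d\pi$ for
$n=2,4$. Hence $0\leq P\leq1$ on $L^2(\pi)$, and \eqref{P1} follows. The compact
self-adjoint operator $A:=P^{1/2}(1-b)P^{1/2}$ has the same nonzero eigenvalues
as $P(1-b)$, whose corresponding eigenfunctions are continuous. These are
therefore the nonzero eigenvalues of $D\sF(\phi)$. We have $A\leq(1-b_0)_+<1$.
Moreover, $(S)$ means $A\geq-1$, and testing this with $P^{1/2}f$ gives
\eqref{P2}.
\end{proof}
Consequently, $(S)$ holds if and only if the spectral radius of $D\sF(\phi)$ is
at most $1$.

\begin{remark}[the pointwise bound]\label{remgap}
In the Ricker case, $b\leq2$ implies $\abs{h_b(v)}\leq\abs v$, so that
$\norm{v_t}$ is nonincreasing. Suppose, however, that $b\leq2$ and
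$P((1-b)\xi)=-\xi\neq0$. Evaluation at a maximum point of $\abs\xi$ shows
$b\equiv2$. Thus, unless $\kappa\phi$ is constant, one has $\max b>2$ at every
period doubling of $\phi$.
\end{remark}

Our general results need the further assumption
\begin{itemize}
\item[$(B)$] $\kappa\phi\leq2.44$ in the Ricker case, resp.\
  $\kappa\phi<\frac34$ (that is, $b<3$) in the logistic case.
\end{itemize}
Under $(B)$ we introduce a bound $B\geq\max b$ and an interval
$I:=[\underline s-1,\bar s-1]$ by
\begin{align*}
  B&:=2.44,& \bar s&:=1.73,& \underline s&:=0.29&&\text{(Ricker)},\\
  B&:=\max\set{2,\max b},& \bar s&:=\tfrac{(1+B)^2}{4B},&
  \underline s&:=\bar s\bigl(1-\tfrac{(B-1)^2}4\bigr)&&\text{(logistic)}.
\end{align*}
Note that $0<\underline s<1<\bar s<\frac43$ in the logistic case.

\begin{lemma}[absorbing interval]\label{lemabs}
If $(B)$ holds, then $h_b(I)\subseteq I$ for all $b\in[b_0,B]$. For every
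solution starting in $U\setminus\set0$ one has $v_t(\Omega)\subseteq I$ for all
large $t$.
\end{lemma}
\begin{proof}
Put $\Gamma_b(s):=1+h_b(s-1)$. The ratio $\Gamma_b(s)/s$ is strictly decreasing
in $s$ and equals $1$ at $s=1$. It increases with $b$ for $s<1$ and decreases
with $b$ for $s>1$. Furthermore, $\Gamma_B\leq\bar s$ on $[0,1]$ and
$\Gamma_B\geq\Gamma_B(\bar s)\geq\underline s$ on $[1,\bar s]$. In the Ricker
case this is due to $e^{1.44}/2.44<1.73$ and $1.73e^{-1.7812}>0.29$. Hence, with
$\bar q:=\Gamma_{b_0}(\bar s)/\bar s<1$ and
$\underline q:=\Gamma_{b_0}(\underline s)/\underline s>1$,
\[
  \Gamma_b(s)\leq\max\set{\bar s,\bar qs}\ \text{ for }s\geq0,\qquad
  \Gamma_b(s)\geq\min\set{\underline s,\underline qs}\ \text{ for }0\leq s\leq\bar s.
\]
This shows $h_b(I)\subseteq I$. Since $P$ is positive with $P1=1$, the maximum
of $u_t/\phi$ is eventually at most $\bar s$. From then on its positive minimum
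grows geometrically until it reaches $\underline s$, and it does not fall below
this value again.
\end{proof}

\subsection{The cyclic operator $G$}
As in \cite{AP}, for $\theta\in\N$ we consider the operator
\[
  G:C(\Omega)^\theta\to C(\Omega)^\theta,\qquad G(\hat v)_t:=PH(v_{t-1})-v_t,
\]
whose zeros are the $\theta$-periodic solutions of \eqref{rel}, and the pairing
$\iprod{\hat z,\hat w}_\theta:=\sum\sprod{z_t,w_t}$. We are going to pair
$(H(v_t))_t$ with the tuple $(3v_{t+1}+v_t)_t$. To record the outcome, define
for real tuples $\hat z,\hat w\in\R^\theta$ the cyclic sums
\begin{align*}
  \Sigma_b(\hat z,\hat w):=\sum\Bigl[&(\sigma_tz)^2+\tfrac18(\delta_tz)^2
  +\tfrac{b-1}8(\Delta_tz)^2\\
  &-(3z_{t+1}+z_t)w_t+\tfrac3{20}(z_t^4-w_t^4)\Bigr]&&\text{(Ricker)},\\
  \Sigma_b(\hat z,\hat w):=\sum\Bigl[&(\sigma_tz)^2+\tfrac{b-1}2(\nabla_tz)^2
  -(3z_{t+1}+z_t)w_t\Bigr]&&\text{(logistic)}.
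\end{align*}

\begin{prop}[linear part]\label{proplin}
Suppose $(S)$ holds. If $\hat w\in C(\Omega)^\theta$ and $z_{t+1}=Pw_t$ for all
$t$, then
\[
  \int_\Omega\Sigma_{b(x)}(\hat z(x),\hat w(x))\d\pi(x)\leq0.
\]
\end{prop}
\begin{proof}
Write $[f]:=\sprod{Pf,f}$ and $c_j:=\sum\sprod{Pw_t,w_{t+j}}$. The symmetry of
$P$ yields
\begin{align*}
  \sum[\sigma_tw]&=2c_0+2c_1,&\sum[\nabla_tw]&=2c_0-2c_1,\\
  \sum[\delta_tw]&=2c_0-2c_2,&\sum[\Delta_tw]&=6c_0-8c_1+2c_2.
\end{align*}
Therefore,
\begin{equation}
\begin{split}
  \iprod{(3z_{t+1}+z_t)_t,\hat w}_\theta=3c_0+c_1
  &=\sum\bigl([\sigma_tw]+\tfrac18[\delta_tw]+\tfrac18[\Delta_tw]\bigr)\\
  &=\sum\bigl([\sigma_tw]+\tfrac12[\nabla_tw]\bigr).
\end{split}
\label{split}
\end{equation}
We have $P\sigma_tw=\sigma_{t+1}z$, and likewise for $\delta,\nabla,\Delta$. Now
bound $[\sigma_tw]$ and $[\delta_tw]$ from below using \eqref{P1}, and
$[\Delta_tw]$ resp.\ $[\nabla_tw]$ using \eqref{P2}. The quartic terms have a
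nonpositive integral by the second inequality in \eqref{P1}.
\end{proof}

\section{Global asymptotic stability}
\label{sec3}
\subsection{A lower bound for $G$}
Along the graph of the growth function, $\Sigma_b$ has the opposite sign:
\begin{prop}[nonlinear part]\label{propnl}
If $(B)$ holds, then there exists a $c>0$ such that for all $\theta\in\N$,
$b\in[b_0,B]$, $\hat v\in I^\theta$ and $w_t:=h_b(v_t)$ one has
\[
  \Sigma_b(\hat v,\hat w)\geq c\sum v_t^4\quad\text{(Ricker)},\qquad
  \Sigma_b(\hat v,\hat w)\geq c\sum(\sigma_tv)^2\quad\text{(logistic)}.
\]
\end{prop}
\begin{proof}
See App.~\ref{appA}.
\end{proof}

\begin{remark}[choice of the multiplier]
The weights $3$ and $1$ make the cubic terms of $\Sigma_b$ divisible by
$(\sigma_tv)^2$, see \eqref{cubic}. For $\theta=2$ this removes the product of
the mean $v_0+v_1$ with the squared amplitude $(v_0-v_1)^2$. In the flip
indicator of \cite{AP}, the same interaction is accounted for by solving an
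auxiliary Fredholm equation.
\end{remark}

\begin{theorem}[lower bound uniform in the period]\label{thmG}
If $(S)$ and $(B)$ hold, then there exists a $C>0$ such that
\[
  \sum\norm{v_t}_2^4\leq C\sum\norm{G(\hat v)_t}
\]
for all $\theta\in\N$ and all $\hat v\in C(\Omega,I)^\theta$.
\end{theorem}
\begin{proof}
Set $w_t:=H(v_t)$ and $\hat z:=\hat v+G(\hat v)$, so that $z_{t+1}=Pw_t$. By
Lemma~\ref{lemabs}, all $w_t$ and $z_t$ have values in $I$. Each summand of
$\Sigma_b(\hat z,\hat w)$ is one and the same polynomial in
$(b,z_{t-1},z_t,z_{t+1},w_t)$. Hence there is an $L>0$, independent of $\theta$,
such that Prop.~\ref{proplin} gives
\[
  \int_\Omega\Sigma_b(\hat v,\hat w)\d\pi
  \leq\int_\Omega\Sigma_b(\hat z,\hat w)\d\pi+L\sum\norm{G(\hat v)_t}
  \leq L\sum\norm{G(\hat v)_t}.
\]
In the Ricker case the claim now follows from Prop.~\ref{propnl} and
$\norm{v_t}_2^4\leq\int v_t^4\d\pi$.

In the logistic case we obtain
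$c\sum\norm{\sigma_tv}_2^2\leq L\sum\norm{G(\hat v)_t}$. Moreover,
$\int\sigma_tw\d\pi=\int\sigma_{t+1}z\d\pi$ means
\[
  \int b(v_t^2+v_{t+1}^2)\d\pi
  =\int\bigl((1-b)\sigma_tv-\sigma_{t+1}v-G(\hat v)_{t+1}-G(\hat v)_{t+2}\bigr)\d\pi.
\]
The left-hand side is at least $b_0\norm{v_t}_2^2$. We square, sum over $t$ and
use $\norm{G(\hat v)_t}\leq\bar s-\underline s$ to conclude.
\end{proof}

\subsection{The stability criterion}
\begin{theorem}[local implies global stability]\label{thmmain}
Under $(B)$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $\phi$ is Lyapunov stable,
\item[(b)] $(S)$ holds,
\item[(c)] $\phi$ is globally asymptotically stable.
\end{itemize}
The implications $(c)\Rightarrow(a)\Rightarrow(b)$ do not require $(B)$.
\end{theorem}
We stress that $(S)$ allows $-1$ to be an eigenvalue, of any multiplicity.
\begin{proof}
$(c)\Rightarrow(a)$ holds by definition.

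$(a)\Rightarrow(b)$ The map $\sF$ is smooth and $\phi$ is an interior point of
$U$. A fixed point of a $C^2$-map is unstable if its derivative is compact and
has an eigenvalue outside the closed unit disk \cite[p.~3, Thm.~2]{Io}.

$(b)\Rightarrow(c)$ Consider a solution starting in $U\setminus\set0$. By
Lemma~\ref{lemabs} there is a $\tau\geq0$ with $v_t\in C(\Omega,I)$ for all
$t\geq\tau$. For the tuple $\hat v=(v_\tau,\ldots,v_{\tau+\theta-1})$, all
components of $G(\hat v)$ vanish except for
$G(\hat v)_0=v_{\tau+\theta}-v_\tau$. Thus Thm.~\ref{thmG} implies
\begin{equation}
  \sum_{t=\tau}^{\tau+\theta-1}\norm{v_t}_2^4\leq C\norm{v_{\tau+\theta}-v_\tau}
  \quad\text{for all }\theta\in\N.
  \label{segment}
\end{equation}
The right-hand side is bounded, so $\norm{v_t}_2\to0$. Since $P$ has a bounded
kernel and the $h_b$ are uniformly Lipschitz on $I$ with $h_b(0)=0$, there is a
$C'>0$ with $\norm{v_{t+1}}\leq C'\norm{v_t}_2$ for $t\geq\tau$. Hence
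$\norm{v_t}\to0$.

If $\norm{v_0}$ is small, then we can choose $\tau=0$. Passing to the limit
$\theta\to\infty$ in \eqref{segment} yields
$\norm{v_{t+1}}\leq C'(C\norm{v_0})^{1/4}$ for all $t\geq0$. This proves
stability.
\end{proof}

\section{Applications}
\label{sec4}
In Sects.~\ref{sec41} and \ref{sec42}, $\Omega\subset\R$ is compact, $k$ is the
Laplace kernel \eqref{laplace} and $\kappa$ is constant. After rescaling $x$,
$\mu$ and $u$ we may assume $a=\kappa=1$. We equip $H^1(\R)$ with the inner
product $(\xi,\psi):=\int_\R(\xi'\psi'+\xi\psi)\d x$, for which
$(k(\cdot,y),\psi)=\psi(y)$. The formula
$\phi=\int_\Omega k(\cdot,y)g^\ast(y)\d\mu(y)$ extends $\phi$ to a positive
function on $\R$. It satisfies $\abs{\phi'}\leq\phi$ a.e., is a multiple of
$e^{-\abs x}$ near $+\infty$ and near $-\infty$, and fulfills
\begin{equation}
  (\phi,\psi)=\int_\Omega g^\ast\psi\d\mu\quad\text{for all }\psi\in H^1(\R).
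  \label{weak}
\end{equation}

\subsection{Ricker equation with Laplace kernel}
\label{sec41}
It turns out that $(B)$ is a consequence of $(S)$ here. The proof combines a
ground state substitution with a Riccati-type completion of the square.

\begin{prop}[stable fixed points are bounded]\label{propbound}
In the Ricker case, $(S)$ implies $\phi<\frac{100}{41}<2.44$, regardless of
$\Omega$, $\mu$ and $\alpha$.
\end{prop}
\begin{proof}
(I) The formula
$T\xi:=\int_\Omega k(\cdot,y)\frac{1-\phi(y)}{\phi(y)}g^\ast(y)\xi(y)\d\mu(y)$
defines a compact operator on $H^1(\R)$. It is self-adjoint, because
$(T\xi,\psi)=\int_\Omega\frac{1-\phi}\phi g^\ast\xi\psi\d\mu$. An eigenfunction
for a nonzero eigenvalue restricts to an eigenfunction of $D\sF(\phi)$. Hence
$(S)$ yields
\begin{equation}
  (\xi,\xi)+(T\xi,\xi)\geq0\quad\text{for all }\xi\in H^1(\R).
  \label{form}
\end{equation}

(II) Assume that $\phi(x_0)\geq\frac{100}{41}$ for some $x_0$, and define
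\[
  \zeta(s):=(2-0.82s)_+,\qquad
  \xi(x):=\frac{e^{\phi(x)}}{\phi(x)}
  \exp\Bigl(-\Bigl|\int_{x_0}^x\zeta(\phi(y))\d y\Bigr|\Bigr),\qquad
  \psi:=\frac{1-\phi}\phi\xi^2.
\]
Due to $\zeta(0)=2$, the functions $\xi,\psi$ and their derivatives are
$O(e^{-\abs x})$, so $\xi,\psi\in H^1(\R)$. By \eqref{weak}, the left-hand side
of \eqref{form} equals $(\xi,\xi)+(\phi,\psi)$. We show that the contribution of
$(x_0,\infty)$ to this integral is negative. The same then holds for
$(-\infty,x_0)$ by reflection, contradicting \eqref{form}.

(III) Put $p:=-\phi'/\phi$, and evaluate $\zeta$ and $\zeta'$ at $\phi(x)$, with
$\zeta'(s):=0$ for $s\geq\frac{100}{41}$. For a.e.\ $x>x_0$ we have
$\xi'=-(\zeta+(\phi-1)p)\xi$ and therefore
\begin{align*}
  \xi'^2+\xi^2+\phi'\psi'+\phi\psi
  &=\xi^2\bigl[\zeta^2+2-\phi-(1+(\phi-1)^2)p^2\bigr],\\
  \tfrac{\mathrm d}{\mathrm dx}(\zeta\xi^2)
  &=\xi^2\bigl[-\phi\zeta'p-2\zeta^2-2(\phi-1)\zeta p\bigr].
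\end{align*}
The second line integrates to $0$ over $(x_0,\infty)$, since
$\zeta(\phi(x_0))=0$. The sum of both lines is $-\xi^2(A_2p^2+2A_1p+A_0)$ with
\[
  A_2:=1+(\phi-1)^2,\qquad A_1:=(\phi-1)\zeta+\tfrac12\phi\zeta',\qquad
  A_0:=\zeta^2+\phi-2.
\]
Where $\phi\geq\frac{100}{41}$, one has $A_1=0$ and $A_0>0$. Elsewhere,
$A_1=-2+2.41\phi-0.82\phi^2$ and $A_0=2-2.28\phi+0.6724\phi^2$, so that
\[
  A_0A_2-A_1^2=\phi\,(0.3276\phi^2-1.1833\phi+1.08)>0,
\]
because $1.1833^2<1.401<4\cdot0.3276\cdot1.08$. In both cases
$A_2p^2+2A_1p+A_0>0$, as desired.
\end{proof}

\begin{theorem}[Ricker IDE]\label{thmricker}
Let $\Omega\subset\R$ be compact, let $k$ be the Laplace kernel, and let $g$ be
the Ricker function with constant $\kappa>0$ and any continuous $\alpha>0$. Then
a positive fixed point $\phi$ of \eqref{ide} is globally asymptotically stable
if and only if $D\sF(\phi)$ has no eigenvalue below $-1$.
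\end{theorem}
In particular, as long as $\phi$ is stable, there are no further nonzero
periodic solutions in $U$. This excludes a subcritical first period doubling, as
well as cycles or chaotic sets far away from $\phi$.
\begin{proof}
By Prop.~\ref{propbound}, $(S)$ implies $(B)$. Now apply Thm.~\ref{thmmain}.
\end{proof}

\subsection{Logistic equation with Laplace kernel}
\label{sec42}
\begin{theorem}[logistic IDE]\label{thmlog}
Let $\Omega$ be a finite union of nondegenerate compact intervals with the
Lebesgue measure, let $k$ be the Laplace kernel, and let $g$ be the logistic
function with constant $\kappa>0$ and continuous $\alpha:\Omega\to(0,4)$. Then
$\sF(U)\subseteq U$, and a fixed point $\phi\in U\setminus\set0$ is globally
asymptotically stable if and only if $D\sF(\phi)$ has no eigenvalue below $-1$.
\end{theorem}
\begin{proof}
For $u\in U$ one has $0\leq\sF(u)\leq\frac14\max\alpha<1$. Choose
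$\ell\in(0,\frac34)$ with $(1-\ell)\max\alpha\leq1$. Then $g^\ast\leq\phi$ at
all points of $\Omega$ where $\phi>\ell$. Inserting $\psi:=(\phi-\ell)_+$ into
\eqref{weak} gives $\int_\R\psi'^2\d x\leq0$, that is, $\phi\leq\ell$. Hence
$(B)$ holds and Thm.~\ref{thmmain} applies.
\end{proof}

\subsection{Degenerate kernels}
For general kernels, some bound on $\phi$ is indispensable.
\begin{example}[a stable fixed point next to cycles of all periods]
\label{excounter}
Let $\Omega=\set{1,10}$ and $k(x,y)=xy$, with $\mu(\set1)=0.9e$ and
$\mu(\set{10})=10^{-3}e^{10}$. Take Ricker growth with $\alpha=\kappa=1$. Then
$(H_1)$ and $(H_2)$ hold. After one step, $u_t(x)=s_tx$ with
\[
  s_{t+1}=f(s_t),\qquad f(s):=s\bigl(0.9e^{1-s}+0.1e^{10(1-s)}\bigr).
\]
Since $f(1)=1$ and $f'(1)=-0.9$, the fixed point $\phi(x)=x$ is exponentially
stable. On the other hand, choose $s\in(0,0.1)$ with $f(s)=0.1$. The estimate
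$f(s)\leq2206s$ implies $s>4\cdot10^{-5}$, while $f^2(s)=f(0.1)\in(81,82)$ and
$f^3(s)<10^{-30}$. A continuous interval map having a point with
$f^3(s)<s<f(s)<f^2(s)$ possesses cycles of every minimal period \cite{LY}.
Hence, so does \eqref{ide}.
\end{example}

\section{Concluding remarks and perspectives}
For the Laplace kernel, Thms.~\ref{thmricker} and \ref{thmlog} reduce the global
dynamics to a self-adjoint eigenvalue problem. For other kernels, notably the
Gau\ss\ kernel, our answer is conditional: Thm.~\ref{thmmain} applies once $(B)$
has been checked for the fixed point, but we have not proved a counterpart of
Prop.~\ref{propbound}. We also do not claim that the constants in $(B)$ are
optimal.

Two extensions are immediate:
\begin{itemize}
\item Thm.~\ref{thmricker} allows every finite measure with support $\Omega$. It
  therefore covers chains of discrete patches and Nystr\"om discretizations with
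  positive weights.
\item If $\tilde u_t$ solves the dispersal-growth equation
  $\tilde u_{t+1}=g(\cdot,K\tilde u_t)$, where $K$ is the integral operator with
  kernel $k$, then $K\tilde u_t$ solves \eqref{ide}. Our convergence results
  thus carry over whenever $K\tilde u_0\in U\setminus\set0$.
\end{itemize}

\appendix
\section{Inequalities for cyclic sums}
\label{appA}
We prove Prop.~\ref{propnl}, writing $\sigma_t,\delta_t$ for
$\sigma_tv,\delta_tv$. Expanding and shifting indices shows
\begin{equation}
  \sum(3v_{t+1}+v_t)v_t^2=\sum(2v_t-v_{t+1})\sigma_t^2
  =\sum(v_t\sigma_t^2+v_t^2\delta_t).
  \label{cubic}
\end{equation}
The computation leading to \eqref{split}, with $P$ replaced by $1$, yields
\begin{equation}
  \sum\bigl[\tfrac12(\nabla_tv)^2+(3v_{t+1}+v_t)v_t\bigr]=\sum\sigma_t^2,\qquad
  \sum\tfrac18(\Delta_tv)^2=\sum\bigl[\tfrac12(\nabla_tv)^2-\tfrac18\delta_t^2\bigr].
  \label{quadr}
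\end{equation}

\subsection{Logistic growth}
With $s_t:=1+v_t$, the identities \eqref{cubic} and \eqref{quadr} give
$\Sigma_b(\hat v,\hat w)=b\sum f(s_t,s_{t+1})$, where
\[
  f(s,s'):=(s+s'-2)^2(2s-s')=2\omega(s)-\omega(s')-s's(4-3s),\qquad
  \omega(s):=s(2-s)^2.
\]
Put $\bar\omega(s):=\omega(\max\{s,\frac23\})$. The function
\[
  \bar f(s,s'):=\omega(s)+\bar\omega(s)-\bar\omega(s')-s's(4-3s)
\]
has the same cyclic sums as $f$. For $s,s'\in(0,\frac43)$ it satisfies:
\begin{itemize}
\item If $s,s'\geq\frac23$, then $\bar f(s,s')=f(s,s')$ and $2s-s'>0$.
\item If $s<\frac23\leq s'$, then
  $\bar f(s,s')=f(\frac43-s,s')+3s(\frac23-s)^2>0$.
\item If $s'<\frac23$, then $\bar f(s,s')>\bar f(s,\frac23)\geq0$.
\end{itemize}
So $\bar f$ is positive off the line $s+s'=2$. On this line, the points of
$[\underline s,\bar s]^2$ fulfill $s,s'\geq2-\bar s>\frac23$. Near them,
$\bar f(s,s')\geq(\frac43-\bar s)(s+s'-2)^2$. By compactness, $\bar f$ dominates
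a positive multiple of $(s+s'-2)^2$ on $[\underline s,\bar s]^2$, which proves
the claim. \qed

\subsection{Ricker growth}
Now $0<b\leq2.44$ and $v\in I=[-0.71,0.73]$.

\smallskip\noindent\textbf{(I) Preparations.}
With $\gamma:=1-\frac b2$ we define continuous functions $m,R,r$ of $(b,v)$ by
\begin{equation}
  h_b(v)=mv,\qquad m=1-b-b\gamma v+Rv^2,\qquad R=b^2r.
  \label{mR}
\end{equation}
Let $E(x):=\frac12\int_0^1(1-\tau)^2e^{-\tau x}\d\tau$, so that
$e^{-x}=1-x+\frac{x^2}2-x^3E(x)$. Taylor's formula gives
\begin{align}
  r&=\tfrac12-b(1+v)E(bv)
  =\int_0^1(1-\tau)\bigl(\gamma+\tfrac b2\tau\bigr)e^{-\tau bv}\d\tau,
  \label{r}\\
  m&=1-(1+v)\int_0^be^{-\tau v}\d\tau.
  \label{m}
\end{align}
Moreover, $R$ is a weighted mean of
$\frac16h_b'''(y)=\frac16b^2(3-b-by)e^{-by}$ over $y$ between $0$ and $v$. We
obtain
\begin{align}
  \tfrac{3-b}6&\leq r\leq\tfrac12-0.048b&&\text{for }v\leq0,
  \label{rneg}\\
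  \frac{12-4b-bv}{6(4+bv)}&\leq r\leq\tfrac{3-b}6&&\text{for }v\geq0.
  \label{rpos}
\end{align}
Indeed, the bounds $\frac{3-b}6$ stem from the mean value representation. The
upper bound in \eqref{rneg} follows from \eqref{r}, $1+v\geq0.29$ and
$E\geq\frac16$ on $(-\infty,0]$. The lower bound in \eqref{rpos} follows from
$(1+\frac x4)E(x)\leq\frac16$ for $x\geq0$. The latter says that
$(1+\frac x4)e^{-x}$ exceeds its cubic Taylor polynomial, which is true because
its fourth derivative is $\frac x4e^{-x}\geq0$. In particular, $r>0$ throughout.

By \eqref{m}, $m<1$ and $m$ decreases with $b$. For $b=2$ one has
$m=-1+Rv^2\geq-1$. Hence
\begin{equation}
  \abs m\leq1\quad\text{for }b\leq2.
  \label{mone}
\end{equation}

\smallskip\noindent\textbf{(II) Reduction to one variable.}
Let $m_t,R_t$ denote the values at $v_t$. Using \eqref{quadr} and
$3v_{t+1}+v_t=3\sigma_t-2v_t$,
\begin{multline*}
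  \Sigma_b(\hat v,\hat w)=\sum\Bigl[b\sigma_t^2+\tfrac\gamma4\delta_t^2
  +b\gamma(3v_{t+1}+v_t)v_t^2\\
  -3R_tv_t^3\sigma_t+\bigl(2R_t+\tfrac3{20}(1-m_t^4)\bigr)v_t^4\Bigr].
\end{multline*}
For $b\leq2$ we insert the last expression in \eqref{cubic} and use
$\frac\gamma4\delta_t^2+b\gamma v_t^2\delta_t\geq-b^2\gamma v_t^4$. The
coefficient of $\sigma_t^2$ is then $b\Theta(v_t)$ with
\[
  \Theta(v):=1+\gamma v\qquad(b\leq2).
\]
For $b\geq2$ we insert the middle expression in \eqref{cubic}. Since
$\delta_t=\sigma_t-\sigma_{t-1}$, we have $\sum\delta_t^2\leq4\sum\sigma_t^2$,
and $\sigma_t^2$ gets the coefficient
$b(1+\frac\gamma b+\gamma(2v_t-v_{t+1}))$. Due to $-0.22\leq\gamma\leq0$ and
$\frac\gamma b\geq-0.091$, it is at least $b\Theta(v_t)$ with
\[
  \Theta(v):=0.75-0.44v_+\qquad(b\geq2).
\]
In both cases $\Theta>0$. Completing the square in $\sigma_t$ yields
$\Sigma_b(\hat v,\hat w)\geq\sum Q(b,v_t)v_t^4$, where
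\[
  Q:=2R-\frac{9R^2v^2}{4b\Theta}-b^2\gamma_++\frac3{20}(1-m^4).
\]
The two versions of $Q$ are continuous on the compact sets $[b_0,2]\times I$
(if nonempty) and $[2,2.44]\times I$. It thus suffices to show $Q>0$.

\smallskip\noindent\textbf{(III) The case $b\leq2$, $v=-p\leq0$.}
Inserting $e^{\tau bp}\geq1+\tau bp$ into the integral in \eqref{r} gives
$2r-\gamma\geq\frac b6(1+(1+\gamma)p)$. Together with \eqref{rneg},
\[
  Q\geq\tfrac3{20}(1-m^4)-b^3d(b,p),\qquad
  d(b,p):=\frac{9(\frac12-0.048b)^2p^2}{4(1-\gamma p)}-\frac{1+(1+\gamma)p}6.
\]
The function $d$ is convex in each variable separately and negative at the four
corners of $[0,2]\times[0,\frac12]$. By \eqref{mone}, this settles
$p\leq\frac12$.

For $\frac12\leq p\leq0.71$, convexity gives $d(b,p)\leq d(b,0.71)_+$. From
\[
  d(0,0.71)<0.575,\qquad d(1,0.71)<0.016,\qquad d(2,0.71)<0
\]
we infer $b^3d\leq b^3(0.575-0.559b)\leq0.091b$ for $b\leq1$, and
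$b^3d\leq0.016b^3(2-b)\leq0.027$ for $1\leq b\leq2$. Next, \eqref{m} implies
$m\leq1-0.29b$, while $h_b(v)\leq h_2(v)\leq\frac e2-1<0.36$ implies
$m\geq-0.72$. We have $1-0.72^4>0.73$, and by concavity
$1-(1-0.29b)^4\geq0.73b$ for $b\leq1$. Therefore
$\frac3{20}(1-m^4)\geq0.109\min\set{b,1}$, and $Q>0$.

\smallskip\noindent\textbf{(IV) The case $b\leq2$, $v\geq0$.}
By \eqref{rpos}, $br\leq\frac38$, so that
$\frac{9brv^2}{4\Theta}\leq\frac{27}{32}\,0.73^2<0.45$. Also by \eqref{rpos},
\[
  1.55r\geq1.55\,\frac{12-4.73b}{24+4.38b}\geq0.69-0.3b.
\]
The last step amounts to $1.314b^2-3.1537b+2.04\geq0$, and this quadratic has a
negative discriminant. Consequently,
\[
  Q\geq b^2(1.55r-\gamma)+\tfrac3{20}(1-m^4)\geq\tfrac3{20}(1-m^4)-n(b),\qquad
  n(b):=b^2(0.31-0.2b).
\]
For $b>1.55$ one has $n(b)<0$, and \eqref{mone} yields $Q>0$. From \eqref{mR} we
get $m\geq1-b-0.73b\gamma$, a bound that decreases with $b$. For $b\leq1$ we
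also get $m\leq1-b$, because $Rv\leq\frac{b^2}2\leq b\gamma$. In particular,
$m\leq0$ for all $b\geq1$. The remaining values of $b$ are now covered by
\[
\begin{array}{c|c|c|c}
  b&\text{range of }m&\frac3{20}(1-m^4)\geq&n(b)\leq\\\hline
  (0,1]&[-0.365,1-b]&0.147b&0.121b\\{}
  [1,1.3]&[-0.633,0]&0.125&0.111\\{}
  [1.3,1.55]&[-0.805,0]&0.086&0.085
\end{array}
\]

\smallskip\noindent\textbf{(V) The case $b\geq2$, $v=-p\leq0$.}
By \eqref{rneg}, $0.555\leq R\leq\bar R:=b^2(\frac12-0.048b)$, and
\[
  2R-\frac{9R^2v^2}{4b\Theta}\geq2R-\frac{1.513R^2}b.
\]
The right-hand side is concave in $R$. It exceeds $0.87$ at $R=0.555$. It also
does so at $R=\bar R$, since $\bar R\geq1.616$ and $\bar R/b\leq0.935$. On the
other hand, \eqref{mR} gives
\[
  -1<-m\leq1.44+0.537p-0.555p^2\leq1.57.
\]
Hence $\frac3{20}(m^4-1)<0.77$, and $Q>0$.

\smallskip\noindent\textbf{(VI) The case $b\geq2$, $v\geq0$.}
By \eqref{rpos}, $R/b\leq\frac13$. Moreover, $b^2$ times the lower bound in
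\eqref{rpos} decreases with $b\in[2,2.44]$. Therefore,
\[
  2R-\frac{9R^2v^2}{4b\Theta}\geq
  L(v):=\frac{2.44^2(2.24-2.44v)}{3(4+2.44v)}
  \Bigl(1-\frac{3v^2}{8(0.75-0.44v)}\Bigr),
\]
and $L$ is decreasing on $[0,0.73]$. As noted in (IV), $m\leq0$, so
$\abs m\leq\abs{m(2.44,v)}$. The latter decreases with $v$, since $h_{2.44}$ is
convex on $[0,\infty)$. Evaluating $L$ at the right and $m(2.44,\cdot)$ at the
left endpoints results in
\[
\begin{array}{c|c|c|c}
  v&L(v)\geq&\abs m\leq&\frac3{20}(m^4-1)\leq\\\hline
  [0,0.3]&0.59&1.44&0.50\\{}
  [0.3,0.55]&0.25&1.25&0.22\\{}
  [0.55,0.73]&0.08&1.09&0.07
\end{array}
\]
Thus $Q>0$ in all cases, and Prop.~\ref{propnl} is proved. \qed

\end{document}
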